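\documentclass[12pt]{amsart}

\title[Symplectic Torelli groups of hyperk\"ahler manifolds]{Walls and the Symplectic Torelli Groups of Hyperk\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Symp}{\operatorname{Symp}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Pos}{\operatorname{Pos}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\operatorname{id}}
\renewcommand{\tilde}{\widetilde}

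\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\begin{abstract}
We prove that the symplectic Torelli group of a compact hyperk\"ahler
manifold with $b_2\geq 5$ is not finitely presented if the K\"ahler
class lies on infinitely many walls, apart from at most finitely many
polarizations in each deformation type. This applies to every manifold
of $K3^{[n]}$ type with a primitive polarization of large degree. For
every K\"ahler class, we show that the abelianization of the symplectic
monodromy group of the marked moduli space is free on the walls through
that class. The proofs use Gromov-Witten invariants of families,
Seidel's representation, and Ratner's theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec: intro}

\subsection{Overview.}
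Let $(M,\omega)$ be a closed symplectic manifold. Its symplectic
Torelli group is the subgroup of
\[
\pi_0\Symp(M,\omega)
\]
which acts trivially on $H^*(M,\Z)$. If $M$ is simply connected and of
dimension at least six, the analogous subgroup of $\pi_0\Diff(M)$ is
finitely presented \cite{Sullivan}.

Sheridan and Smith discovered that the symplectic Torelli group of a
$K3$ surface can be infinitely generated \cite{Sheridan-Smith}. Smirnov
showed that this happens whenever the K\"ahler class is orthogonal to
infinitely many roots of the $K3$ lattice \cite{Smirnov}. The first
proof relies on mirror symmetry for $K3$ surfaces and the second on
Seiberg-Witten theory. They leave open whether the symplectic Torelli
groups of hyperk\"ahler manifolds of higher dimension have the
finiteness properties of their smooth counterparts.

We show that in general they do not. The place of the roots is taken by
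the classes which define the walls of the K\"ahler cone.

\subsection{Results.}
Throughout, $M$ is a hyperk\"ahler manifold of complex dimension $2n$,
by which we mean a simply connected compact K\"ahler manifold such that
$H^{2,0}(M)$ is spanned by a holomorphic symplectic form. We assume
that $b_2=b_2(M)\geq 5$, as is the case in all known examples. The
lattice
\[
\Lambda=H^2(M,\Z)
\]
carries the Beauville-Bogomolov form $(\,,\,)$, of signature
$(3,b_2-3)$. Let $\fM$ be the component of the moduli space of marked
hyperk\"ahler manifolds which contains $M$, and let
$\Gamma\subset O(\Lambda)$ be its stabilizer.

By a \emph{wall} we mean a primitive MBM class $\delta\in\Lambda$ in
the sense of \cite{AV-curves}, taken up to sign. These are classes of
negative square whose orthogonal hyperplanes cut out the K\"ahler cones
of the manifolds in $\fM$; the precise statement is recalled in
section~\ref{sec: periods}. For a $K3$ surface they are the roots. Let
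$R$ be the set of walls, and put
\[
\Omega=\{\kappa\in\Lambda_\R : (\kappa,\kappa)>0\},\qquad
R_\kappa=\{\delta\in R : (\kappa,\delta)=0\}.
\]

Every $\kappa\in\Omega$ is the class of a K\"ahler form on some member
of $\fM$, and the underlying symplectic manifold $M_\kappa$ depends
only on $\kappa$ \cite{AV-Teich}. We study three subgroups
\[
P_\kappa\subset K_\kappa\subset I_\kappa\subset\pi_0\Symp(M_\kappa).
\]
Here $I_\kappa$ is the symplectic Torelli group, $K_\kappa$ is the
kernel of the map to $\pi_0\Diff(M_\kappa)$, and $P_\kappa$ is the
monodromy group of the universal family over the locus in $\fM$ where
$\kappa$ is a K\"ahler class.

We call $\kappa$ \emph{rational} if it is proportional to an integral
class. Two classes are \emph{equivalent} if they differ by an element
of $\Gamma$ and a positive scalar. Equivalent classes have isomorphic
groups $I_\kappa$ and $K_\kappa$. A subset of $\Omega$ is
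\emph{negligible} if it consists of rational classes and is finite up
to equivalence. Our main result is the following.

\bigskip

\begin{theorem}\label{thm: main}
There is a negligible set $E\subset\Omega$ with the following
property. If $\kappa\in\Omega\setminus E$ and $R_\kappa$ is infinite,
then neither $I_\kappa$ nor $K_\kappa$ is finitely presented.
\end{theorem}

\bigskip

The hypothesis is easy to meet. As soon as $M$ has one wall, which is
so for all the known deformation types, $R_\kappa$ is infinite for a
dense set of irrational classes and for every rational class orthogonal
to a wall (Lemma~\ref{lem: orbits}). For Hilbert schemes of points and
their deformations we obtain:

\begin{cor}\label{cor: K3n}
For each $n\geq 2$ there is a number $d(n)$ with the following
property. Let $X$ be of $K3^{[n]}$ type, let $L$ be a primitive ample
class with $(L,L)\geq d(n)$, and let $\omega$ be a K\"ahler form
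representing $L$. Then the symplectic Torelli group of $(X,\omega)$ is
not finitely presented. Neither is the fundamental group, based at
$\omega$, of the space of symplectic forms on $X$ which represent $L$.
\end{cor}

Each wall $\delta\in R_\kappa$ determines a conjugacy class
$\tau_\delta$ in $P_\kappa$, which we call its \emph{twist}. It is the
monodromy around the divisor of complex structures for which $\delta$
has type $(1,1)$. On a $K3$ surface it is the square of a Dehn twist.
Our result on the group generated by the twists has no exceptional set.

\begin{theorem}\label{thm: monodromy}
For every $\kappa\in\Omega$, the abelianization of $P_\kappa$ is
\[
H_1(P_\kappa,\Z)=\bigoplus_{\delta\in R_\kappa}\Z\,\tau_\delta .
\]
In particular, every twist has infinite order, and $P_\kappa$ is not
finitely generated if $R_\kappa$ is infinite.
\end{theorem}

Twists which are independent in $P_\kappa$ might become dependent in
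the homology of a larger group. Theorem~\ref{thm: main} rests on the
fact that a single such relation, for a single class $\kappa$, forces
the second homology to have infinite rank for nearly all classes.

\begin{theorem}\label{thm: dichotomy}
Let $G_\kappa=I_\kappa$ for all $\kappa$, or let $G_\kappa=K_\kappa$
for all $\kappa$. At least one of the following holds.
\begin{enumerate}
\item[(I)] For every $\kappa\in\Omega$, the twists $\tau_\delta$,
$\delta\in R_\kappa$, are linearly independent in $H_1(G_\kappa,\Q)$.
\item[(II)] For every $\kappa$ outside a negligible set,
$H_2(G_\kappa,\Q)$ is infinite dimensional.
\end{enumerate}
\end{theorem}

We do not determine which alternative holds. Thus we do not prove that
$I_\kappa$ is infinitely generated when $n\geq 2$, and we have no
effective bound on $E$ or on $d(n)$.

Section~\ref{sec: periods} collects what we need about periods. In
section~\ref{sec: GW} we count rational curves in the fibers of
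symplectic bundles over surfaces. The counts vanish when the base is a
sphere (Proposition~\ref{prop: sphere}), while a relation among the
twists produces a bundle for which they do not vanish
(Proposition~\ref{prop: caps}). The results above are deduced in
section~\ref{sec: proofs}. The count of curves near a wall which
underlies Proposition~\ref{prop: caps} is carried out in
section~\ref{sec: wall}.

\subsection{Relationship to other work}
For $K3$ surfaces, more than Theorem~\ref{thm: main} is known. Besides
\cite{Sheridan-Smith,Smirnov}, Mu\~noz-Ech\'aniz \cite{Munoz} has shown
that squared Dehn twists in homologically distinct Lagrangian spheres
are independent in the abelianization of $K_\kappa$. Our contribution
is the case $n\geq 2$. Theorem~\ref{thm: monodromy} also bears on
Donaldson's problem of finding the kernel of symplectic monodromy
\cite{Donaldson}: for the marked moduli space, it says that the kernel
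lies in the commutator subgroup.

The idea of detecting a twist by perturbing the symplectic class and
filling in a simultaneous resolution is due to Kronheimer
\cite{Kronheimer}; see also \cite{Seidel-lectures}. Counting the curves
in a one parameter deformation transverse to the root hyperplanes is
the technique used for $K3$ surfaces by Bryan and Leung
\cite{Bryan-Leung}, and for ADE configurations by Bryan, Katz, and
Leung \cite{BKL} and Bryan and Gholampour \cite{Bryan-Gholampour}.
Gromov-Witten invariants of families were used as characteristic
classes by L\^e and Ono \cite{Le-Ono}. Relations between the fiber and
section invariants of a bundle over $S^2$ were studied by McDuff
\cite{McDuff}. Ratner's theorem was applied to the symplectic topology
of hyperk\"ahler manifolds by Entov and Verbitsky
\cite{Entov-Verbitsky}.

\section{Periods and monodromy}\label{sec: periods}

We identify $H_2(M,\Z)$ modulo torsion with the dual lattice
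$\Lambda^*\subset\Lambda_\Q$, so that a curve of class $\beta$ in
$M_\kappa$ has area $(\kappa,\beta)$. We fix an auxiliary Euclidean
norm $\|\cdot\|$ on $\Lambda_\R$.

\subsection{The universal family.}
Let
\[
D=\{\sigma\in\P(\Lambda_\C) : (\sigma,\sigma)=0,\
(\sigma,\bar\sigma)>0\}
\]
be the period domain. For $\sigma\in D$, the set of classes in $\Omega$
orthogonal to $\sigma$ has two components. The choice of $\fM$ singles
out one of them, $\Pos_\sigma$, which varies continuously with
$\sigma$. We use the following results.

\begin{enumerate}
\item[(P1)] The period map $\fM\to D$ is a surjective local
isomorphism. Taking the K\"ahler cone is a bijection from the fiber
over $\sigma$ to the set of components of the complement in
$\Pos_\sigma$ of the hyperplanes $\delta^\perp$, where $\delta$ runs
over the walls orthogonal to $\sigma$
\cite{Huybrechts,Verbitsky,Markman-survey},
\cite[Theorem~6.2]{AV-curves}.
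\item[(P2)] A class in $\Pos_\sigma$ is K\"ahler if and only if it is
positive on every rational curve \cite{Boucksom}.
\item[(P3)] The group $\Gamma$ has finite index in $O(\Lambda)$
\cite{Verbitsky,Bakker-Lehn}. It preserves $R$, and the squares of the
walls are bounded \cite{AV-orbits}.
\item[(P4)] There is a universal family over $\fM$
\cite{Markman-universal}.
\end{enumerate}

Let $\cP$ be the manifold of pairs $(\sigma,\kappa)$ with
$\kappa\in\Pos_\sigma$. The real classes orthogonal to such a pair form
a negative definite subspace. By (P3), the loci in $\cP$ of pairs
orthogonal to the various walls are therefore locally finite. Let
$\cP^\circ$ be the complement of their union.

By (P1), for $(\sigma,\kappa)\in\cP^\circ$ there is a unique marked
manifold
\[
X(\sigma,\kappa)\in\fM
\]
of period $\sigma$ on which $\kappa$ is K\"ahler. Since the K\"ahler
condition is open, this is a continuous lift to $\fM$ of the projection
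$\cP^\circ\to D$. We pull back the universal family to $\cP^\circ$ and
equip its fibers with smoothly varying K\"ahler forms in the classes
$\kappa$.

Let $D_\kappa^\circ\subset D_\kappa$ be the fibers of
$\cP^\circ\subset\cP$ over $\kappa$. Then $D_\kappa$ is a bounded
symmetric domain of type IV and dimension $b_2-3$, and
\[
D_\kappa^\circ=D_\kappa\setminus\bigcup_{\delta\in R_\kappa}
D_{\kappa,\delta},\qquad D_{\kappa,\delta}=D_\kappa\cap\delta^\perp .
\]
The $D_{\kappa,\delta}$ are distinct, smooth, connected hypersurfaces.
The family over the connected manifold $D_\kappa^\circ$ is holomorphic,
and by Moser's theorem it is locally trivial as a symplectic bundle.
Its fiber is the marked symplectic manifold $M_\kappa$, and $P_\kappa$
is the image of its monodromy
\[
\pi_1(D_\kappa^\circ)\to\pi_0\Symp(M_\kappa).
\]
For $\gamma\in\Gamma$, we get $M_{\gamma\kappa}$ from $M_\kappa$ by
composing the marking with $\gamma$.

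\subsection{Twists and their caps.}\label{subsec: twists}
For each $\delta\in R_\kappa$ choose a small closed holomorphic disk
$\Delta_\delta\subset D_\kappa$ which is transverse to
$D_{\kappa,\delta}$ at its center, meets it nowhere else, and misses
the other hypersurfaces. The twist $\tau_\delta$ is the monodromy
around $\partial\Delta_\delta$. Because $D_\kappa$ is contractible, the
conjugates of these loops generate $\pi_1(D^\circ_\kappa)$, and linking
numbers show that
\begin{equation}\label{eqn: H1}
H_1(D_\kappa^\circ,\Z)=\bigoplus_{\delta\in R_\kappa}
\Z\,[\partial\Delta_\delta].
\end{equation}

For $\kappa'$ near $\kappa$, choose
$g(\kappa')\in\R_{>0}\cdot SO(\Lambda_\R)$ depending smoothly on
$\kappa'$, with $g(\kappa)=1$ and $g(\kappa')\kappa=\kappa'$. Then
\[
\Delta'_\delta=g(\kappa')\Delta_\delta
\]
is a holomorphic disk in $D_{\kappa'}$. If $\kappa'$ is close enough to
$\kappa$, local finiteness shows that no wall other than $\delta$ is
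orthogonal to a point of $\Delta'_\delta\times\{\kappa'\}$. If moreover
$(\kappa',\delta)\neq 0$, the entire disk $\Delta'_\delta$ thus lies in
$D^\circ_{\kappa'}$. We obtain a holomorphic family
\[
\cX_\delta\to\Delta'_\delta
\]
with K\"ahler class $\kappa'$ on every fiber, which we call the
\emph{cap} of $\delta$.

The loops $\partial\Delta_\delta\times\{\kappa\}$ and
$\partial\Delta'_\delta\times\{\kappa'\}$ are homotopic in $\cP^\circ$.
Hence $\tau_\delta$ is smoothly isotopic to the identity, and so
$P_\kappa\subset K_\kappa$.

\subsection{Orbits of $\Gamma$.}

\begin{lemma}\label{lem: orbits}
\begin{enumerate}
\item[(i)] A closed subset of $\Omega$ which is a union of equivalence
classes is either negligible or equal to $\Omega$. In particular, the
$\Gamma$ orbit of an irrational class is dense among the classes of the
same square.
\item[(ii)] If $\kappa\in\Omega$ is rational and
$\beta\in\Lambda_\R\setminus\R\kappa$, the orbit of $\beta$ under the
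stabilizer $\Gamma_\kappa$ is infinite. In particular, $R_\kappa$ is
empty or infinite.
\item[(iii)] If $R\neq\emptyset$, then $R_\kappa$ is infinite for a
dense set of irrational classes.
\end{enumerate}
\end{lemma}

\textsc{Proof:} The quadric $(\kappa,\kappa)=1$ is
$\mathsf{G}/\mathsf{H}$, where $\mathsf{G}$ and $\mathsf{H}$ are the
identity components of $SO(3,b_2-3)$ and $SO(2,b_2-3)$, and
$\Gamma\cap\mathsf{G}$ is a lattice in $\mathsf{G}$. The group
$\mathsf{H}$ is semisimple without compact factors, is a maximal
connected subgroup, has finite index in its normalizer, and lies in no
proper parabolic subgroup.

By Ratner's theorem \cite{Ratner}, an orbit of $\mathsf{H}$ in
$(\Gamma\cap\mathsf{G})\backslash\mathsf{G}$ is either dense or closed
of finite volume. The orbits of the second kind correspond to the
rational classes; compare \cite{Entov-Verbitsky}. By the theorem of
Mozes and Shah \cite{Mozes-Shah}, the union of infinitely many distinct
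closed orbits is dense. This consequence is derived in
\cite[Section~2]{AV-orbits}, which we apply to the negative of our
form. Part (i) follows.

For (ii), $\Gamma_\kappa$ contains a lattice in the connected
stabilizer of $\kappa$. By Borel's density theorem, a vector with
finite orbit is fixed by this connected group, and so lies in
$\R\kappa$.

For (iii), choose a wall $\delta$ and a positive definite rational
plane $\Pi\subset\delta^\perp$. The pointwise stabilizer of $\Pi$ in
$\Gamma$ contains a lattice in $SO(1,b_2-3)$, and as in (ii) the orbit
of $\delta$ under it is infinite. So $R_\kappa$ is infinite for every
non-zero $\kappa\in\Pi$. Take $\kappa$ irrational and apply (i). \qed

\section{Gromov-Witten theory of bundles with fiber $M_\kappa$}
\label{sec: GW}

From now on $G_\kappa$ is as in Theorem~\ref{thm: dichotomy}, and
$\cG_\kappa\subset\Symp(M_\kappa)$ is its preimage.

\begin{defn}
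A $\kappa$-bundle is a smooth fiber bundle $W\to\Sigma$ over a compact
oriented surface, with smoothly varying symplectic forms and locally
constant markings on the fibers, such that each fiber is isomorphic to
$M_\kappa$ as a marked symplectic manifold and the monodromy lies in
$G_\kappa$.
\end{defn}

These are the bundles pulled back from the classifying space
$B\cG_\kappa$. Composing the markings with $\gamma\in\Gamma$ turns a
$\kappa$-bundle $W$ into a $\gamma\kappa$-bundle $\gamma W$.

A $\kappa$-bundle can also be deformed. Let $\omega$ be its fiberwise
form, and choose fiberwise closed two-forms $\eta(e)$, linear in
$e\in\Lambda_\R$, which represent $e$. For all $\kappa'$ near $\kappa$,
the forms
\[
\omega+\eta(\kappa'-\kappa)
\]
make the same smooth bundle into a $\kappa'$-bundle. Indeed, on a fiber
identified with $X(\sigma,\kappa)$, the new form is close to and
cohomologous to the K\"ahler form of $X(g(\kappa')\sigma,\kappa')$, so
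Moser's theorem applies. The condition on the monodromy involves only
the smooth bundle.

\subsection{Invariants of fiber classes.}
Let $W\to\Sigma$ be a $\kappa$-bundle over a closed connected surface.
Since the fiber is simply connected, each $a\in\Lambda_\R$ extends to a
class $\tilde a\in H^2(W,\R)$. The extension is unique up to a multiple
of the class $h$ dual to a fiber.

We call an almost complex structure $J$ on $W$ \emph{fibered} if the
projection is holomorphic for a complex structure on the oriented
surface $\Sigma$, and $J$ is tamed by $\omega$ on the fibers.
Thurston's construction gives a symplectic form on $W$ which restricts
to $\omega$ on the fibers, is unique up to deformation, and can be
chosen to tame any given fibered $J$. Thus $W$ has genus zero
Gromov-Witten invariants \cite{Fukaya-Ono,Li-Tian}. We take curve
classes modulo torsion. For fibered $J$, every curve has non-negative
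degree over $\Sigma$, and a connected curve of degree zero lies in a
fiber.

Besides deformation invariance and the usual axioms, we need two
standard properties of these invariants.
\begin{enumerate}
\item[(G1)] If the space of stable maps is a disjoint union of open and
closed pieces, the invariant is a sum of contributions of the pieces.
Each contribution depends only on $J$ and on the insertions in a
neighborhood of the curves of that piece.
\item[(G2)] Suppose that $J$ is integrable in this neighborhood, and
that the piece has the expected dimension and consists of generically
injective maps with smooth domain. Then its contribution is the
integral over its fundamental cycle as a complex space, in which every
component has positive multiplicity \cite{Brussee,Siebert}.
\end{enumerate}

Let $\beta\in\Lambda^*$ be non-zero, and regard it as a class in $W$.
Since $c_1(W)\cdot\beta=0$, the space $\Mbar_{0,2}(W,\beta)$ has virtual
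complex dimension $2n$. We define a polynomial $N_\beta(W)$ of degree
$2n$ on $\Lambda_\R$ by
\[
N_\beta(W)(a)=\int_{[\Mbar_{0,2}(W,\beta)]^{vir}}
(\ev_1^*\tilde a+\ev_2^*\tilde a)^{2n}.
\]
For disconnected $\Sigma$ we sum over the components.

A very general small deformation of $X(\sigma,\kappa)$ has no non-zero
integral $(1,1)$ class, and hence no curves. So $M_\kappa$ has a tame
complex structure $J_0$ without non-constant holomorphic spheres. In
particular, the quantum product of $M_\kappa$ is the cup product. We may
also take $J$ to be a product, equal to $J_0$ on the fibers, over a
small disk in $\Sigma$. This shows that
\begin{equation}\label{eqn: h vanishing}
\langle h\,x,\,y\rangle^W_\beta=0\qquad\text{for all }x,y\in H^*(W,\R).
\end{equation}
Consequently $N_\beta(W)$ does not depend on the choice of $\tilde a$.

\begin{lemma}\label{lem: N}
The invariants $N_\beta$ have the following properties.
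\begin{enumerate}
\item[(i)] $N_\beta(W)$ is unchanged when $W$ is deformed to a
$\kappa'$-bundle, and
$N_{\gamma\beta}(\gamma W)(\gamma a)=N_\beta(W)(a)$.
\item[(ii)] For given $W$ and $C$, there are only finitely many $\beta$
with $(\kappa,\beta)\leq C$ and $N_\beta(W)\neq 0$.
\item[(iii)] $N_\beta$ is induced by a homomorphism on
$H_2(B\cG_\kappa,\Z)$.
\end{enumerate}
\end{lemma}

\textsc{Proof:} Part (i) follows from deformation invariance and the
definitions. For (ii), a fibered $J$ is tamed on the fibers by
$\omega+\eta(e)$ for all small $e$. If $\beta$ is the class of a
$J$-holomorphic curve, then $(\kappa+e,\beta)>0$ for these $e$, and so
$\|\beta\|$ is bounded by a constant multiple of $(\kappa,\beta)$.

Part (iii) is an instance of the construction in \cite{Le-Ono}, and
here it has a short proof. In degree two, homology agrees with oriented
bordism, so it suffices to consider a bordism with one handle. A handle
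of index $0$ or $3$ adds or removes a trivial bundle over $S^2$, whose
invariants vanish because of $J_0$. A handle of index $1$ removes two
disks from $\Sigma$ and inserts a tube, over which the bundle is
trivialized compatibly with the disks. Use $J_0$ over the disks and the
tube. Then the stable maps and a neighborhood of their images do not
change. Neither does $\tilde a$ on that neighborhood, since the
extension of $a$ over a connected surface with boundary is unique. By
(G1), $N_\beta$ does not change. A handle of index $2$ is the reverse
operation. \qed

\subsection{Bundles over the sphere.}

\begin{proposition}\label{prop: sphere}
If $W$ is a $\kappa$-bundle over $S^2$, then $N_\beta(W)=0$ for all
$\beta\neq 0$.
\end{proposition}

\textsc{Proof:} After a deformation we may assume that
$\beta\mapsto(\kappa,\beta)$ is injective on $\Lambda^*$. Let
$i:X\to W$ be the inclusion of a fiber. We use real coefficients. Since
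$X$ satisfies the hard Lefschetz theorem, Blanchard's theorem
\cite{Blanchard} gives an exact sequence
\[
0\to H^{*-2}(X)\xrightarrow{\,i_*\,}H^*(W)\xrightarrow{\,i^*\,}
H^*(X)\to 0.
\]
Choose a graded splitting $x\mapsto\tilde x$. Then $h\tilde x=i_*x$,
and for $u\in H^2(X)$ there is an endomorphism $c_u$ of $H^*(X)$ with
\[
\tilde u\,\tilde x=\tilde{ux}+i_*(c_ux).
\]

For a non-zero class $A\in H_2(W)$, define an operator $T_A$ on
$H^*(W)$ by
\[
\int_W T_A(x)\,y=\langle x,y\rangle_A^W .
\]
It has degree $2-2c_1(W)\cdot A$. By the divisor axiom, quantum
multiplication by $v\in H^2(W)$ is the operator
\[
v\star{}=v+\sum_{A\neq 0}(v\cdot A)\,q^A\,T_A .
\]
For a fiber class $\beta$, equation~\eqref{eqn: h vanishing} applied to
each of the two insertions shows that
\[
T_\beta=i_*L_\beta\, i^*
\]
for an endomorphism $L_\beta$ of $H^*(X)$. The fundamental class axiom
gives $L_\beta(1)=0$. We will prove that $L_\beta=0$.

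Call $A$ a section class if $h\cdot A=1$, and fix one such class $A_0$.
The bundle is Hamiltonian because $X$ is simply connected. Seidel's
theorem \cite{Seidel-pi1,LMP,McDuff} states that the sum over section
classes
\[
\sum_A i^*T_A\,i_*\;q^{A-A_0}
\]
is the operator of multiplication by an invertible element $s$ of the
quantum cohomology of $X$. As $c_1(X)=0$, all section classes have the
same Chern number, so $s$ is homogeneous. The quantum product of $X$ is
the cup product, so an invertible homogeneous element has degree zero.
It follows that
\[
c_1(W)\cdot A=2,\qquad i^*T_A\,i_*=s_A\id,
\]
where the $s_A$ are numbers and $s=\sum s_Aq^{A-A_0}$ is a unit of the
Novikov ring. In particular, the operator
\[
B_A(x)=i^*T_A(\tilde x)
\]
on $H^*(X)$ has degree $-2$.

The operators $h\star{}$ and $\tilde u\star{}$ commute. For a section
class $A$, the coefficient of $q^A$ in their commutator gives
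\[
(\tilde u\cdot A)\,[h,T_A]+[T_A,\tilde u]
+\sum_{\beta\neq 0}(u,\beta)\,[T_{A-\beta},T_\beta]=0 .
\]
We apply this to $\tilde x$ and restrict to $X$. Since $i^*h=0$ and
$i^*T_\beta=0$, the result is
\[
[B_A,u]+s_Ac_u+\sum_{\beta\neq 0}(u,\beta)\,s_{A-\beta}L_\beta
=(\tilde u\cdot A)\,s_A\id .
\]
Multiply by $q^{A-A_0}$, sum over $A$, and divide by $s$. Writing
\[
s^{-1}\sum_A B_A\,q^{A-A_0}=\sum_\beta B'_\beta\, q^\beta
\]
and taking the coefficient of $q^\beta$ for $\beta\neq 0$, we find
numbers $\ell_{u,\beta}$ such that
\begin{equation}\label{eqn: key}
[B'_\beta,u]+(u,\beta)L_\beta=\ell_{u,\beta}\id
\qquad\text{for all }u\in\Lambda_\R .
\end{equation}
The operator $B'_\beta$ has degree $-2$ and does not depend on $u$.

The form on $\Lambda_\R$ has three positive directions, so there is a
class $u\in\Omega$ with $(u,\beta)=0$. For this class, the trace of
\eqref{eqn: key} gives $\ell_{u,\beta}=0$, and hence $[B'_\beta,u]=0$.
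But $u$ is K\"ahler on a deformation of $X$, so it satisfies the hard
Lefschetz theorem. In the resulting representation of
$\mathfrak{sl}_2$ on $\End H^*(X)$, the kernel of the raising operator
$[u,\cdot\,]$ contains no non-zero vector of negative weight. Therefore
$B'_\beta=0$.

Now take $u$ with $(u,\beta)\neq 0$. Equation~\eqref{eqn: key} shows
that $L_\beta$ is a scalar, and this scalar is zero because
$L_\beta(1)=0$. \qed

\medskip

Combining this with Lemma~\ref{lem: N}(iii) and Hopf's exact sequence
\[
\pi_2(B\cG_\kappa)\to H_2(B\cG_\kappa,\Z)\to H_2(G_\kappa,\Z)\to 0,
\]
we obtain:

\begin{cor}\label{cor: descent}
$N_\beta$ is induced by a linear map on $H_2(G_\kappa,\Q)$.
\end{cor}

\subsection{Bundles built from twists.}
Let $W_0\to\Sigma_0$ be a $\kappa$-bundle. We say that it is
\emph{bounded by twists} if its restriction to each boundary circle is
isomorphic to the universal family over one of the loops
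$\partial\Delta_\delta$, with either orientation. We write $n_\delta$
for the number of circles on which the boundary orientation is opposite
to that of $\partial\Delta_\delta$, minus the number on which it
agrees. Let $\Sigma$ be the closed surface obtained by attaching a disk
to each boundary circle.

\begin{proposition}\label{prop: caps}
Suppose that $W_0$ is bounded by twists and that $n_\delta\neq 0$ for
some $\delta$. Then there exist $\kappa'\in\Omega$, a $\kappa'$-bundle
$W\to\Sigma$, and a class $\beta\neq 0$ such that $N_\beta(W)\neq 0$.
\end{proposition}

The bundle $W$ is obtained by deforming $W_0$ and attaching caps. We
give the proof in section~\ref{sec: wall}.

\section{Proofs of the main theorems}\label{sec: proofs}

\subsection{The proof of Theorem~\ref{thm: monodromy}}
By \eqref{eqn: H1}, it is enough to show that a loop in
$D^\circ_\kappa$ with trivial symplectic monodromy is homologous to
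zero.

Write the loop as a product of conjugates of the loops
$\partial\Delta_\delta$ and their inverses. This gives a map to
$D_\kappa^\circ$ from a disk with holes, whose outer boundary is the
given loop. Pull back the universal family. Over the outer boundary it
is trivial as a symplectic bundle, so we can extend it across a disk
attached there. We obtain a $\kappa$-bundle bounded by twists, for
which $\Sigma$ is a sphere. Up to an overall sign, the homology class
of our loop is $\sum n_\delta[\partial\Delta_\delta]$. By
Propositions~\ref{prop: sphere} and \ref{prop: caps}, every $n_\delta$
is zero. \qed

\subsection{The proof of Theorem~\ref{thm: dichotomy}}
Suppose that (I) fails for some class $\kappa_0$. After clearing
denominators and torsion, we have a non-trivial relation
\[
\sum_\delta n_\delta\,\tau_\delta=0\quad\text{in}\quad
H_1(G_{\kappa_0},\Z)=H_1(B\cG_{\kappa_0},\Z).
\]
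It is realized by a compact oriented surface mapping to
$B\cG_{\kappa_0}$, that is, by a $\kappa_0$-bundle bounded by twists.
Proposition~\ref{prop: caps} gives a bundle $W$ over a closed surface
and a class $\beta$ with
\[
N_\beta(W)\neq 0 .
\]

This bundle deforms to a $\kappa$-bundle for all $\kappa$ in a
non-empty open set $U\subset\Omega$. We shrink $U$ so that it is
bounded and disjoint from $\R\beta$. Let $E$ be the set of classes
which are not equivalent to a class in $U$. It is negligible by
Lemma~\ref{lem: orbits}(i). We claim that $H_2(G_\kappa,\Q)$ is
infinite dimensional for $\kappa\notin E$. Passing to an equivalent
class, we may assume that $\kappa\in U$.

Let
\[
S=\{\gamma\in\Gamma : \gamma^{-1}\kappa\in U\}.
\]
For $\gamma\in S$, deform $W$ to a $\gamma^{-1}\kappa$-bundle and
compose its markings with $\gamma$. By Lemma~\ref{lem: N}(i), the
result is a $\kappa$-bundle $W_\gamma$ with
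\[
N_{\gamma\beta}(W_\gamma)\neq 0 .
\]
Since $U$ is bounded, there is a constant $C$ such that
\[
(\kappa,\gamma\beta)=(\gamma^{-1}\kappa,\beta)\leq C
\qquad\text{for all }\gamma\in S.
\]

The set of classes $\gamma\beta$ with $\gamma\in S$ is infinite. If
$\kappa$ is rational, this follows from Lemma~\ref{lem: orbits}(ii),
because $S$ contains $\Gamma_\kappa$. If $\kappa$ is irrational, the
points $\gamma^{-1}\kappa$ are dense in a neighborhood of $\kappa$ in
its quadric. The function $(\,\cdot\,,\beta)$ is not constant on this
neighborhood, so the areas $(\kappa,\gamma\beta)$ take infinitely many
values.

Suppose that $H_2(G_\kappa,\Q)$ is finite dimensional. It is then
spanned by the classes of finitely many $\kappa$-bundles over closed
surfaces. By Corollary~\ref{cor: descent}, for each $\gamma\in S$ the
invariant $N_{\gamma\beta}$ is non-zero on at least one of them. So one
of these bundles has non-zero invariants in infinitely many classes of
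area at most $C$. This contradicts Lemma~\ref{lem: N}(ii), and (II)
follows. \qed

\subsection{Proofs of Theorem~\ref{thm: main} and
Corollary~\ref{cor: K3n}.}
The first and second rational homology groups of a finitely presented
group are finite dimensional. If $R_\kappa$ is infinite,
Theorem~\ref{thm: dichotomy} shows that this fails for $G_\kappa$
unless $\kappa$ lies in a fixed negligible set. We take for $E$ the
union of the two sets obtained for $I_\kappa$ and $K_\kappa$. This
proves Theorem~\ref{thm: main}.

For the corollary, let $M$ be the Hilbert scheme of $n$ points on a
$K3$ surface, so that
\[
\Lambda=\Lambda_{K3}\oplus\langle 2-2n\rangle .
\]
Every root of $\Lambda_{K3}$ is a wall. Indeed, up to sign it is the
class of a smooth rational curve on a deformation of the surface, and
hence the class of the prime exceptional divisor of subschemes meeting
that curve. Any vector of $\Lambda_{K3}$ can be moved by an isometry
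into a hyperbolic plane summand, and so is orthogonal to a root. Thus
$R_\kappa$ is non-empty for every rational $\kappa$, and it is infinite
by Lemma~\ref{lem: orbits}(ii). The primitive integral classes in $E$
have bounded square. If $d(n)$ exceeds this bound and $\kappa$
corresponds to $L$ under a marking in $\fM$, then $I_\kappa$ and
$K_\kappa$ are not finitely presented.

Let $\mathcal{S}$ be the component of $\omega$ in the space of
symplectic forms representing $L$. Moser's fibration gives an exact
sequence
\[
\pi_1\Diff(X)\to\pi_1(\mathcal{S})\to K_\kappa\to 1 .
\]
The group $\pi_1\Diff(X)$ is finitely generated, since $X$ is closed,
simply connected, and of even dimension at least six \cite{BKK}. So a
finite presentation of $\pi_1(\mathcal{S})$ would give one of
$K_\kappa$. \qed

\section{Rational curves near a wall}\label{sec: wall}

It remains to prove Proposition~\ref{prop: caps}. We show that, as
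$\kappa'$ approaches $\kappa$, the curves of small area are confined to
one fiber of each cap, where they form a family of the expected
dimension. Nothing from section~\ref{sec: proofs} is used here.

\subsection{Minimal curves.}
Call the class of a rational curve \emph{minimal} if it is not a sum of
two or more classes of rational curves. The next lemma is due to Ran
\cite{Ran} and to Amerik and Verbitsky \cite[Section~4]{AV-curves}. We
include a proof of the form that we need.

\begin{lemma}\label{lem: minimal}
Let $X\in\fM$ and let $\beta$ be a minimal class on $X$.
\begin{enumerate}
\item[(i)] The evaluation map $\Mbar_{0,2}(X,\beta)\to X\times X$ has
finite fibers away from the diagonal.
\item[(ii)] The dimension of $\Mbar_{0,0}(X,\beta)$ is at most $2n-2$.
\item[(iii)] Every sufficiently small deformation of $X$ on which
$\beta$ has type $(1,1)$ contains a rational curve of class $\beta$.
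\end{enumerate}
\end{lemma}

\textsc{Proof:} The complex space $\Mbar_{0,0}(X,\beta)$ is compact. By
minimality, each of its points is the normalization of a rational
curve.

Part (i) is bend and break. As $X$ need not be projective, we argue
with forms. Suppose that the fiber over $(x,y)$, with $x\neq y$, has a
component of positive dimension, and let $Z$ be a resolution of that
component. We have a $\P^1$-bundle $\cC\to Z$ and a map $f:\cC\to X$
which contracts two disjoint sections $S_1$ and $S_2$. Let $\omega$ be
a K\"ahler form of area one on $\beta$. The class $f^*[\omega]-[S_1]$
has degree zero on the fibers and restricts to zero on $S_2$, so it
vanishes. The same holds with the sections exchanged, and therefore
\[
f^*[\omega]^2=[S_1][S_2]=0 .
\]
On the other hand, the fiber integral of $f^*\omega^2$ is a closed
semipositive $(1,1)$ form on $Z$. It is positive definite at a general
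point, because the image curve determines a general point of $Z$ up to
finitely many choices. Such a form is not exact, which is a
contradiction.

For (ii), let $Z$ instead be a resolution of a component of
$\Mbar_{0,0}(X,\beta)$, again with universal map $f:\cC\to X$. Let
$\phi$ be the holomorphic symplectic form of $X$. Every holomorphic
two-form on a $\P^1$-bundle is pulled back from the base, and we apply
this to $f^*\phi$. It follows that the image of $\cC\times_Z\cC$ in
$X\times X$ is isotropic for the form $(\phi,-\phi)$. By (i) the image
has dimension $\dim Z+2$, so $\dim Z+2\leq 2n$.

For (iii), consider the rational curves in the total space of the
Kuranishi family over $\Def(X)$. By Riemann-Roch, their parameter space
has dimension at least $2n-3+\dim\Def(X)$ at a point of
$\Mbar_{0,0}(X,\beta)$. It maps to the smooth hypersurface in $\Def(X)$
on which $\beta$ has type $(1,1)$, and by (ii) the central fiber has
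dimension at most $2n-2$. The image therefore contains a neighborhood
of the origin in the hypersurface. \qed

\subsection{Curves in a cap.}
Fix $\delta\in R_\kappa$ and let $\sigma_0$ be the center of
$\Delta_\delta$. For $\kappa'$ near $\kappa$, the disk $\Delta'_\delta$
meets $\delta^\perp$ in a single point $\sigma'$, which tends to
$\sigma_0$ as $\kappa'\to\kappa$. We call $X(\sigma',\kappa')$ the
special fiber of the cap.

\begin{lemma}\label{lem: cap}
There is a constant $c>0$ such that the following hold for all
$\kappa'$ sufficiently close to $\kappa$ with $(\kappa',\delta)\neq 0$.
\begin{enumerate}
\item[(i)] A curve of area less than $c$ in a fiber of $\cX_\delta$
lies in the special fiber, and its class lies in $\Q\delta$.
\item[(ii)] There is a rational curve of least area in $\cX_\delta$.
Its class $\beta$ lies in $\Q\delta$, and $(\kappa',\beta)\to 0$ as
$\kappa'\to\kappa$.
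\item[(iii)] The genus zero stable maps to $\cX_\delta$ of class
$\beta$ make a positive contribution to $N_\beta(\,\cdot\,)(\kappa')$.
\end{enumerate}
\end{lemma}

\textsc{Proof:} The pairs in $\cP$ which are orthogonal to a wall other
than $\delta$ form a closed set disjoint from
$\Delta_\delta\times\{\kappa\}$. Hence there is a $\rho>0$ with the
following property. For $\kappa'$ near $\kappa$ and
$\sigma\in\Delta'_\delta$, the ball
\[
\Ball(\sigma,\kappa')=\{\kappa'+e : e\in\Lambda_\R,\ (e,\sigma)=0,\
\|e\|\leq\rho\}
\]
lies in $\Pos_\sigma$, and no wall other than $\delta$ is orthogonal
both to $\sigma$ and to a point of the ball.

To prove (i), let $\alpha\in\Lambda^*$ be the class of a curve in
$X(\sigma,\kappa')$. It is non-zero and orthogonal to $\sigma$. If
$\sigma\neq\sigma'$, the whole ball lies in the K\"ahler cone by (P1).
Then
\begin{equation}\label{eqn: area}
(\kappa',\alpha)>|(e,\alpha)|
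\end{equation}
for all $e\in\sigma^\perp$ with $\|e\|\leq\rho$. The form is
non-degenerate on $\sigma^\perp\subset\Lambda_\R$, and $\sigma$ ranges
over a compact set. So $(\kappa',\alpha)\geq c_1\|\alpha\|$ for a
uniform constant $c_1>0$, and the area is bounded below.

If $\sigma=\sigma'$, then \eqref{eqn: area} still holds for those $e$
which are also orthogonal to $\delta$. In the same way we get
$(\kappa',\alpha)\geq c_2\|\alpha'\|$, where $\alpha'$ is the
orthogonal projection of $\alpha$ to $\delta^\perp$. These projections
lie in a fixed lattice, so the area is bounded below unless
$\alpha'=0$. This proves (i).

For (ii) we may treat the two sides of $\delta^\perp$ separately, so we
choose the sign of $\delta$ such that $(\kappa',\delta)>0$. Let
$\epsilon=\rho/(2\|\delta\|)$ and put
\[
X_0=X(\sigma_0,\kappa-\epsilon\delta).
\]
Since $(\delta,\delta)<0$, the K\"ahler cone of $X_0$ contains the half
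of $\Ball(\sigma_0,\kappa)$ on which $\delta$ is positive. Let $x$ be a
very general point of $\Ball(\sigma_0,\kappa)\cap\delta^\perp$. It lies
on the boundary of the K\"ahler cone, and every rational $(1,1)$ class
orthogonal to it lies in $\Q\delta$. By (P2), $X_0$ contains a rational
curve orthogonal to $x$. Let $\beta_0\in\Q\delta$ be the class of such
a curve of least area. If $\beta_0$ were a sum of classes of rational
curves, each summand would be orthogonal to $x$, since $x$ is
non-negative on curves. Hence $\beta_0$ is minimal.

The classes $\kappa'$ and $\kappa'-\epsilon\delta$ lie in the same half
of $\Ball(\sigma',\kappa')$. Thus the special fiber is
\[
X(\sigma',\kappa')=X(\sigma',\kappa'-\epsilon\delta),
\]
which converges to $X_0$ in $\fM$ as $\kappa'\to\kappa$. By
Lemma~\ref{lem: minimal}(iii) it contains a rational curve of class
$\beta_0$, whose area $(\kappa',\beta_0)$ tends to zero. By (i), all
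curves of smaller area have classes in the cyclic group
$\Q\delta\cap\Lambda^*$. So the least area is attained, and (ii)
follows.

Finally, $\beta$ is minimal on the special fiber $X$, and the spaces
$\Mbar_{0,0}(\cX_\delta,\beta)$ and $\Mbar_{0,0}(X,\beta)$ have the
same points. The first has expected dimension
\[
(2n+1)-3=2n-2,
\]
and by Lemma~\ref{lem: minimal}(ii) every component has exactly this
dimension. By (G2), the contribution to $N_\beta$ is an integral over
the fundamental cycle of $\Mbar_{0,2}(\cX_\delta,\beta)$. By
Lemma~\ref{lem: minimal}(i), this cycle pushes forward to a non-zero
effective cycle of dimension $2n$ in $X\times X$. The integrand is the
$2n$th power of the K\"ahler class $(\kappa',\kappa')$ of the product
$X\times X$, so the integral is positive. \qed

\subsection{The proof of Proposition~\ref{prop: caps}}
Only finitely many walls occur on the boundary of $W_0$. Let $\kappa'$
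be close to $\kappa$ and orthogonal to none of them, and deform $W_0$
to a $\kappa'$-bundle using the forms $\omega+\eta(\kappa'-\kappa)$.

Parallel transport in the smooth family over $\cP^\circ$ identifies the
bundle over $\partial\Delta_\delta$ with the boundary of the cap
$\cX_\delta$. Under this identification, the complex structures and
K\"ahler forms on the boundary of the cap converge to those over
$\partial\Delta_\delta$ as $\kappa'\to\kappa$. We attach a cap to each
boundary component of $W_0$, and interpolate linearly over a collar
between the two nearby, cohomologous fiberwise forms. This gives a
$\kappa'$-bundle $W\to\Sigma$. The number of caps of $\delta$ whose
base has its complex orientation, minus the number whose base has the
opposite orientation, is $n_\delta$.

Fix almost complex structures on the fibers of $W_0$ which are tamed by
$\omega$ and are the given complex structures over the boundary. After
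a small change over the collars, they match the complex structures on
the fibers of the caps. For $\kappa'$ near $\kappa$, they are tamed by
$\omega+\eta(e)$ for all $e$ in a ball about zero which does not depend
on $\kappa'$. As in the proof of Lemma~\ref{lem: N}(ii), there is then
a constant $c'>0$, independent of $\kappa'$, such that every
non-constant holomorphic curve in a fiber over $\Sigma_0$ has area at
least $c'$. Extend these fiberwise structures to a fibered $J$ on $W$
which is the integrable structure on the positively oriented caps,
away from their boundaries.

Now let $\delta$ be a wall with $n_\delta\neq 0$, and let $\beta$ be
the class given by Lemma~\ref{lem: cap}(ii). If $\kappa'$ is close
enough to $\kappa$, then $(\kappa',\beta)$ is smaller than $c'$ and
than the constants $c$ of all the caps. Distinct walls are not
proportional, so by Lemma~\ref{lem: cap}(i) every stable map of class
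$\beta$ lies in the special fiber of a cap of $\delta$.

By (G1) and Lemma~\ref{lem: cap}(iii), each positively oriented cap of
$\delta$ contributes the same number $m>0$ to $N_\beta(W)(\kappa')$.
Each negatively oriented cap contributes $-m$. To see this, glue it to
a positively oriented cap along their common boundary. The resulting
bundle over $S^2$ is pulled back from a disk, so its invariant is zero,
and this invariant is the sum of the two contributions. We conclude
that
\[
N_\beta(W)(\kappa')=n_\delta\, m\neq 0 .
\]
This proves the proposition. \qed

\end{document}
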